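\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{clai}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exem}{Example}
\newtheorem{rema}{Remark}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\cH{{\mathcal H}}
\def\bP{\overline P}

\title[Anosov-like actions at infinity]{Minimality and rigidity of Anosov-like actions on the circle at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatti proved that an Anosov flow on a closed $3$-manifold gives a minimal action on the circle at infinity of its orbit space exactly when it is not $\RR$-covered. We extend this to every Anosov-like action on a bifoliated plane. Unless the plane is trivial or skew, the action at infinity is minimal and extremely proximal, and it determines the action on the plane. This removes the hypothesis of Smale-boundedness from two theorems of Barthelm\'e, Bonatti and Mann.

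We use only three of the axioms of Anosov-like actions, and minimality can fail if any one of the three is dropped. The main step shows that a generic leaf makes no perfect fit.
\end{abstract}

\maketitle

{\footnotesize\textbf{AMS classification: 37D20, 37E10, 37C86, 57R30.}}

\section{Introduction}

\subsection{General presentation}
An Anosov flow on a closed $3$-manifold $M$ gives an action of $\pi_1(M)$ on a plane, the orbit space of the lifted flow, and this action preserves two transverse foliations \cite{Ba,Fe1}. Building on work of Mather \cite{Ma}, Bonatti \cite{Bo} attached a circle at infinity to any such pair of foliations. For pseudo-Anosov flows this circle goes back to Fenley \cite{Fe3}.

Bonatti asked which actions on the plane are minimal on the circle, and gave two answers. If every leaf of a non-singular foliation has a dense orbit, then minimality is equivalent to branching on both sides \cite[Theorem 4]{Bo}. For an Anosov flow, transitive or not, minimality holds if and only if the flow is not $\RR$-covered \cite[Theorem 5]{Bo}. In the non-transitive case, the proof rests on the attractors and repellers of the flow, hence on the compactness of $M$.

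We show that the second answer holds for a general class of actions, with no assumption of transitivity or compactness and no attractors.

\subsection{Anosov-like actions}
A \emph{bifoliated plane} is a plane $P$ with two transverse foliations $\cF^+,\cF^-$. They may have common isolated singular points, which are prongs with at least $3$ separatrices. A singular point together with its separatrices counts as one leaf, and each leaf carries at most one singular point. We write $\partial P$ for the circle at infinity and $\bP=P\cup\partial P$.

The plane is \emph{trivial} if it is isomorphic to $\RR^2$, and \emph{skew} if it is isomorphic to the strip $\{s<t<s+1\}$, both with the vertical and horizontal foliations. These are the orbit spaces of $\RR$-covered Anosov flows.

\begin{defi}
An action of a group $G$ on $P$, preserving each foliation, is \emph{weakly Anosov-like} if the following hold.
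\begin{itemize}
\item[(H1)] If $g\neq 1$ preserves a leaf, then $g$ fixes a point of this leaf, and is a topological contraction on one leaf through that point and a topological expansion on the other.
\item[(H2)] For each foliation, the union of the leaves preserved by some $g\neq1$ is dense in $P$.
\item[(H3)] A leaf which is not separated from some other leaf, in the leaf space, is preserved by some $g\neq 1$.
\end{itemize}
\end{defi}

\emph{Anosov-like} actions were introduced by Barthelm\'e, Frankel and Mann \cite{BFM} in the transitive case, and by Barthelm\'e, Bonatti and Mann \cite{BBM2} in general. In \cite{BM,BMPZ} they are the actions which satisfy (H1)--(H3) and for which every singular point has a non-trivial stabilizer. In \cite{BBM2} totally ideal quadrilaterals are also excluded. We need neither of these extra axioms. Every pseudo-Anosov flow on a closed $3$-manifold gives an Anosov-like action \cite{BBM2}.

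\subsection{Minimality of the action on the circle at infinity}
The strongest extension of Bonatti's theorem that we know of is in \cite{BBM2}. It proves minimality, outside the trivial and skew cases, for Anosov-like actions which are \emph{Smale-bounded}. This condition holds when there are finitely many Smale classes, the analogues of basic sets. It supplies extremal classes, which play the role of attractors and repellers. There are Anosov-like actions with no extremal class: see \cite[Example 8.4 and Proposition 8.10]{BBM2} and the discussion in \cite[\S3.1]{BMPZ}, where an extremal class is still assumed.

Our first result needs no such condition. An action on the circle is \emph{extremely proximal} if every proper closed subset can be mapped into every non-empty open subset.

\begin{theo}\label{t.minimal}
For a weakly Anosov-like action of $G$ on $P$, the following are equivalent:
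\begin{enumerate}
\item $P$ is neither trivial nor skew;
\item $G$ has no finite orbit on $\partial P$;
\item the action on $\partial P$ is minimal;
\item the action on $\partial P$ is extremely proximal.
\end{enumerate}
Furthermore, if $P$ is not trivial, the compactifications associated to $\cF^+$, to $\cF^-$ and to the pair coincide.
\end{theo}

This contains both items of \cite[Theorem 5]{Bo}. Section~\ref{s.examples} shows that (1) no longer implies (3) if any one of (H1), (H2), (H3) is removed.

\subsection{Recovering the plane from the circle}
The action at infinity is known to determine an Anosov-like action which is transitive \cite{BFM} or, more generally, Smale-bounded \cite{BBM2}. The proof in \cite{BBM2} recognizes at infinity the leaves of those fixed points which are not corners of lozenges, and uses Smale-boundedness to show that these leaves are dense. Here too the hypothesis can be removed.

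\begin{theo}\label{t.rigid}
Consider weakly Anosov-like actions of $G$ on $P$ and $P'$, where $P$ is neither trivial nor skew. Then every equivariant homeomorphism $\partial P\to\partial P'$ extends uniquely to a homeomorphism $\bP\to\overline{P'}$ which maps the pair of foliations of $P$ to that of $P'$. The extension is equivariant.
\end{theo}

On trivial and skew planes the extra axioms are vacuous and Anosov-like actions are transitive (see \cite[\S4]{BL}), so these cases are covered by \cite{BBM2}. With Theorems~\ref{t.minimal} and~\ref{t.rigid}, it follows that \emph{every Anosov-like action is determined, up to conjugacy, by its action at infinity}.

\subsection{Generic leaves}
Both theorems come from looking at generic leaves rather than at special periodic ones.

\begin{defi}
A non-singular leaf $l$ is \emph{sharp} if, for each of its endpoints $p\in\partial P$ and each neighborhood $U$ of $p$ in $\partial P$, some non-singular leaf crossing $l$ cuts off a closed arc of $\partial P$ which contains $p$ and is contained in $U$.
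\end{defi}

A sharp leaf shares no endpoint with a leaf of the other foliation, so it makes no perfect fit. The trivial and skew planes have no sharp leaf.

\begin{theo}\label{t.sharp}
Assume that $P$ carries a weakly Anosov-like action and is neither trivial nor skew. Then, on every segment transverse to one of the foliations, the points whose leaf is sharp form a residual set.
\end{theo}

If Theorem~\ref{t.sharp} failed, some interval of half-leaves would form a monotone pattern which we call a \emph{comb}. In Section~\ref{s.combs} we prove that one comb forces the whole plane to be trivial or skew. This extends Fenley's theorem on product regions \cite[Theorem 5.1]{Fe2}, and the argument is in the line of the description of $\RR$-covered flows by Barbot and Fenley \cite{Ba,Fe1}. Theorem~\ref{t.sharp} is deduced in Section~\ref{s.sharp}. Theorems~\ref{t.minimal} and~\ref{t.rigid} then follow, in Sections~\ref{s.minimal} and~\ref{s.rigid}, from one lemma on the dynamics near a sharp leaf.

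\section{Background on bifoliated planes}

\subsection{Leaves and rectangles}
We call the leaves of $\cF^+$ \emph{vertical} and those of $\cF^-$ \emph{horizontal}. A \emph{ray} is a properly embedded half-line contained in a leaf, and an \emph{end} is the germ at infinity of a ray. A \emph{rectangle} is an embedded copy of $[0,1]^2$ whose vertical and horizontal segments lie in vertical and horizontal leaves. Its interior contains no singular point.

We use the following standard facts. The first two come from the Poincar\'e--Hopf formula; see \cite{Bo,BM}.
\begin{itemize}
\item[(T1)] Leaves are properly embedded, and a vertical leaf meets a horizontal leaf at most once.
\item[(T2)] If two vertical leaves both meet two horizontal leaves, the four intersection points are the vertices of a rectangle.
\item[(T3)] A compact leaf segment with no singular point, except possibly at an extremity, is the middle segment of a rectangle. We call this a \emph{thin rectangle} along the segment.
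\end{itemize}
There are at most countably many singular leaves, and the set $P^*$ of non-singular points is connected.

\subsection{The circle at infinity}
By \cite[Theorem 3]{Bo}, $P$ has a unique compactification as a closed disc $\bP$ with these properties: every end of a leaf converges to a point of $\partial P$, called its \emph{endpoint}; each point of $\partial P$ is the endpoint of at most countably many ends; each non-empty open arc contains the endpoints of uncountably many ends. The same properties, for the leaves of one foliation, characterize the compactification associated to that foliation. Homeomorphisms preserving the foliations extend to $\bP$.

\begin{lemm}\label{l.ends}
Distinct ends of $\cF^+(x)\cup\cF^-(x)$ have distinct endpoints. Distinct leaves of one foliation which meet a common non-singular transverse segment have no common endpoint.
\end{lemm}
\begin{proof}
In each case the two ends are separated by uncountably many non-singular leaves. A common endpoint would be an endpoint of all of these.
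\end{proof}

Two pairs of points of $\partial P$ are \emph{linked} if the four points are distinct and alternate. Thus two distinct non-singular leaves meet if and only if their pairs of endpoints are linked.

\subsection{Periodic points}
Until Section~\ref{s.examples}, the action of $G$ on $P$ is weakly Anosov-like. A point or a leaf is \emph{periodic} if some $g\neq1$ preserves it.

\begin{lemm}[{\cite[Lemma 2.6]{BFM}}]\label{l.unique}
A periodic leaf contains exactly one periodic point.
\end{lemm}
The proof in \cite{BFM} uses only (H1) and Solodov's theorem on groups acting on the line. On a singular periodic leaf, the periodic point is the singular point. So both leaves of a non-singular periodic point are non-singular.

For each periodic point $y$ we choose $g_y\in G$ which preserves each ray issued from $y$, \emph{expands} $\cF^-(y)$ and \emph{contracts} $\cF^+(y)$.

\section{Combs}\label{s.combs}

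\subsection{Definition and statement}
Let $\lambda$ be an open arc in a horizontal leaf, parametrized from \emph{left} to \emph{right} by an open interval $J$. Choose a side of $\lambda$ and call it the \emph{upper} side. If $\lambda$ contains a singular point, we require that exactly one vertical separatrix leave it on that side. Let $r_s$ be the vertical half-leaf going up from $\lambda(s)$.

\begin{defi}
The family $(r_s)_{s\in J}$ is a \emph{vertical comb}, with \emph{base} $\lambda$ and \emph{teeth} $r_s$, if
\begin{itemize}
\item each $r_s$ is a ray with no singular point, except possibly its origin;
\item for $s<s'$, every horizontal leaf which meets $r_s$ meets $r_{s'}$.
\end{itemize}
It is \emph{flat} if all the teeth meet the same horizontal leaves. \emph{Horizontal combs} are defined by exchanging the foliations.
\end{defi}

The horizontal leaves which meet a vertical comb are ordered along the teeth. We parametrize them as $k_t$ by a \emph{height} $t\in[0,T)$. By (T2), the union of the teeth is identified with
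$$\{(s,t):\ s\in J,\ 0\le t<f(s)\},\qquad (s,t)=r_s\cap k_t .$$
The \emph{profile} $f\colon J\to(0,T]$ is non-decreasing, and it is left-continuous by (T3). Flat combs are those with constant profile. Everything proved below for vertical combs also holds for horizontal ones.

This section is devoted to the following statement.

\begin{theo}\label{t.comb}
If $P$ contains a comb, then $P$ is trivial or skew.
\end{theo}

We first enlarge a comb by using a periodic point.

\begin{lemm}\label{l.spread}
Assume that a tooth $r_{s_0}$ of a vertical comb lies on the leaf of a periodic point $y$. Then some properly embedded line $\lambda_y\subset\cF^-(y)$ through $y$ is the base of a $g_y$-invariant comb $C_y$ with the following property. Its tooth at $y$ has the same end as $r_{s_0}$, and the nearby teeth have the same ends, in the same order, as the teeth near $r_{s_0}$. If the initial comb is flat, so is $C_y$.
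\end{lemm}
\begin{proof}
A small horizontal arc around $y$ is the base of a comb with this property. If $y\in r_{s_0}$, one shortens the nearby teeth. Otherwise one lengthens them across a thin rectangle along the segment from $y$ to the origin of $r_{s_0}$. The images of the small arc under $g_y^n$, $n\ge0$, are bases of combs with the same upper side and the same orientation. They increase to a properly embedded line. These operations preserve flatness.
\end{proof}

We parametrize $\lambda_y$ by $\RR$, with $y=(0,0)$. Then
$$g_y(s,t)=(a(s),b(t)),\qquad f\circ a=b\circ f,$$
where $a$ is an increasing expansion fixing $0$, and $b$ contracts $[0,f(0))$ to $0$.

\subsection{Flat combs}
For Anosov flows the next proposition is \cite[Theorem 5.1]{Fe2}; see also \cite{BM} for Anosov-like actions. We include a proof since we assume fewer axioms.

\begin{prop}\label{p.flat}
If $P$ contains a flat comb, then $P$ is trivial.
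\end{prop}
\begin{proof}
Assume that the comb is vertical. Call two ends \emph{parallel} if they are ends of teeth of one flat comb. If two flat combs share an end, we can raise their bases to a common height, and their union is then a flat comb. So being parallel is an equivalence relation on the ends of teeth of flat combs. Each class is ordered as an open interval, and $G$ permutes the classes.

Fix a class $\cT$, and let $Y$ be the set of periodic points on leaves having an end in $\cT$. It is infinite by (H2). For $y\in Y$, the element $g_y$ preserves $\cT$, and Lemma~\ref{l.spread} gives a flat comb $C_y$.

\begin{clai}
For each $y\in Y$, every element of $\cT$ is the end of a tooth of $C_y$.
\end{clai}
\begin{proof}
Otherwise the ends of the teeth $r_s$ converge in $\cT$ to an end $e$, say as $s\to+\infty$. Then $g_y$ fixes $e$, so it fixes a point $z$ on the leaf $l$ of $e$. The sufficiently high horizontal leaves which cross $r_0$ also cross $l$, in the same order, and $g_y$ moves them down. Hence $g_y$ contracts $l$, and so it expands $\cF^-(z)$.

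By (T3), for large $s$ the leaf of $r_s$ meets $\cF^-(z)$ at a point $z_s\neq z$, and $z_s\to z$ as $s\to+\infty$. So $g_y^n(z_s)=z_{a^n(s)}\to z$, a contradiction.
\end{proof}

Let $R_y\simeq\cT\times[0,\infty)$ be the union of the teeth of $C_y$. Distinct points $y,y_1\in Y$ lie on distinct horizontal leaves by Lemma~\ref{l.unique}. By the claim, one of $R_y,R_{y_1}$ is therefore contained in the interior of the other. If $R_{y_1}\subset R_y$, then $g_{y_1}^{-1}(R_y)$ is strictly larger than $R_y$, and the points $g_y^{-n}(y_1)\in Y$ are arbitrarily high in $R_y$.

It follows that $R=\bigcup_{y\in Y}R_y$ is open and is a product $\cT\times\cH$, where $\cH$ is an open interval of heights, and that the heights of points of $Y$ are not bounded above in $\cH$. Every element preserving $\cT$ preserves $R$ and acts increasingly on $\cH$. For $y\in Y$, the set $R$ is a $g_y$-invariant neighborhood of $y$, so it contains both leaves of $y$.

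\begin{clai}
$R$ is a union of vertical leaves.
\end{clai}
\begin{proof}
Otherwise some $\{s\}\times\cH$ converges downwards to a point $z\notin R$. By (T3) and (H2), $\cF^-(z)$ meets $\cF^+(y)$ for some $y\in Y$. So $\cF^-(z)$ meets $R$, hence it meets $\{s\}\times\cH$. It then meets $\cF^+(z)$ twice, contrary to (T1).
\end{proof}

\begin{clai}
$R$ is a union of horizontal leaves.
\end{clai}
\begin{proof}
Let $Z\subset\cH$ be the set of heights $t$ such that $\cT\times\{t\}$ is a whole leaf. It contains the heights of the points of $Y$. If $t\notin Z$, then $\cT\times\{t\}$ converges, say on the right, to a point $z\notin R$. The leaf $l=\cF^+(z)$ is disjoint from $R$, and the nearby horizontal leaves also meet $l$. Hence $Z$ is closed.

Suppose that such a leaf $l$ exists, and take $y\in Y$. The leaves $\{s\}\times\cH$ accumulate on both $l$ and $g_y(l)$ as $s$ tends to the right end of $\cT$. So either $g_y(l)=l$ or (H3) applies. In both cases $l$ is periodic. Let $v$ be its periodic point.

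By (T3), the leaves $\{s\}\times\cH$ with $s$ large fill an initial open segment of a horizontal ray issued from $v$. The element $g_v^{-1}$ maps this segment into itself and preserves its sides. Hence $g_v$ preserves $\cT$, $R$ and $Z$. It fixes the height $t_v\notin Z$ of $\cF^-(v)$. It therefore fixes the least element $t^*$ of $Z$ above $t_v$, and by (H1) it fixes a point $(s,t^*)$. But then it also fixes $(s,t_v)$, on the same vertical leaf, which contradicts (H1).
\end{proof}

An open set saturated by both foliations is closed. So $R=P$ and $P$ is trivial.
\end{proof}

\subsection{Continuity of the profile}
For the rest of Section~\ref{s.combs} we assume that \emph{$P$ is not trivial}. By Proposition~\ref{p.flat}, every profile is then strictly increasing. In particular $f(s)<T$, and $k_{f(s)}$ is the lowest horizontal leaf of the comb which misses $r_s$.

\begin{lemm}\label{l.fit}
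In any comb, the point $(s,f(s_0))$ leaves every compact subset of $P$ as $s$ decreases to $s_0$.
\end{lemm}
\begin{proof}
Otherwise it converges to a point $z$, by (T1). Fix $s_1>s_0$, and take the lower half of a thin rectangle along the segment from $z$ to $(s_1,f(s_0))$. Without its left side, this rectangle is $(s_0,s_1]\times[t,f(s_0)]$ for some $t>0$. So its left side contains $\{s_0\}\times[t,f(s_0))$. This is impossible since $r_{s_0}$ is a ray.
\end{proof}

The next lemma is the usual construction of a lozenge from a periodic perfect fit; compare \cite{Fe1} and \cite[Lemma 2.23]{BFM}.

\begin{lemm}\label{l.successor}
In the comb $C_y$, the point $(s,f(0))$ converges as $s\to+\infty$ to a fixed point $y'$ of $g_y$. For $0<t<f(0)$, the point $(s,t)$ converges to a point of $\cF^+(y')$.
\end{lemm}
\begin{proof}
The leaf $k_{f(0)}$ is $g_y$-invariant, so it contains a fixed point $y'$. The arc $(0,\infty)\times\{f(0)\}$ is invariant and contains no fixed point. By (H1) it is a whole component of $k_{f(0)}\setminus\{y'\}$, and by Lemma~\ref{l.fit} the point $y'$ is its right extremity. The second assertion holds for $t$ close to $f(0)$ by (T3). It extends to all $t\in(0,f(0))$ because $b^{-n}(t)\to f(0)$.
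\end{proof}

We call $y'$ the \emph{successor} of $y$. The key point is that the comb continues across the leaf of $y'$.

\begin{lemm}\label{l.key}
In the comb $C_y$ the following hold.
\begin{enumerate}
\item The point $y'$ lies at positive height in a vertical comb which, near $y'$, has the same upward and rightward directions as $C_y$. In particular $y'$ is non-singular.
\item For every $t\in(0,T)$, the point $(s,t)$ converges to a point of $\cF^+(y')$ as $s\to+\infty$.
\item The profile $f$ is continuous at $0$, and $\inf f=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
We first find a periodic point $u$ in $C_y$ at a height $t_u\in(0,f(0))$. Choose $s_1<0$ such that $r_{s_1}$ lies on the leaf of a periodic point $y_1$. By Lemma~\ref{l.unique}, $y_1\notin\lambda_y$. If $y_1\in r_{s_1}$, we take $u=y_1$.

Otherwise $(s_1,0)$ lies at positive height on the tooth of $C_{y_1}$ issued from $y_1$. Apply Lemma~\ref{l.successor} to $C_{y_1}$: the horizontal segment of $C_{y_1}$ going right from this point has a limit in $P$. This segment contains no singular point, so it follows $\lambda_y$. Hence it is $[s_1,s_2)\times\{0\}$ for some finite $s_2$. The teeth of $C_{y_1}$ to the right of $y_1$ are thus downward extensions of the $r_s$, $s_1<s<s_2$. The lowest horizontal leaf which meets them and misses the tooth at $y_1$ is $k_{f(s_1)}$. So the successor of $y_1$ is the point $(s_2,f(s_1))$, and we take it as $u$.

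The point $u$ is non-singular, so the base of $C_u$ is the whole leaf $\cF^-(u)$. By Lemma~\ref{l.successor}, it contains the point
$$z=\lim_{s\to+\infty}(s,t_u)\in\cF^+(y').$$
Each $k_t$ with $t_u<t<T$ meets the tooth of $C_u$ at $(s,t_u)$ for $s$ large. As $C_u$ is a comb, $k_t$ continues inside $C_u$ up to the tooth at $z$. This proves (2). For $t=f(0)$ the point reached is $y'$, which proves (1).

Since $y'$ is the only fixed point of $g_y$ on $\cF^+(y')$, item (2) shows that $f(0)$ is the only fixed point of $b$ in $(0,T)$. Both $\lim_{s\downarrow0}f(s)$ and $\inf f$ are fixed by $b$, and (3) follows.
\end{proof}

\begin{prop}\label{p.continuous}
The profile of every comb is continuous.
\end{prop}
\begin{proof}
Suppose that $f(s_0)<t_1=\lim_{s\downarrow s_0}f(s)$, and fix $s_1>s_0$. If the segments $(s_0,s_1]\times\{t\}$, $f(s_0)<t<t_1$, were all rays, they would form a flat horizontal comb. So one of them converges on the left to a point $z$.

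The leaf $\cF^+(z)$ is not the leaf $l$ of $r_{s_0}$, since otherwise (T2) would make $k_t$ meet $r_{s_0}$. The teeth $r_s$ accumulate on both leaves as $s\downarrow s_0$. So $l$ is periodic by (H3). Now Lemmas~\ref{l.spread} and~\ref{l.key}(3) show that $f$ is continuous at $s_0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t.comb}}
We assume that $P$ contains a comb and is not trivial, and we show that it is skew.

A \emph{frame} at $x\in P^*$ is a choice of an upward direction on the vertical leaf and a rightward direction on the horizontal leaf. Frames can be transported along paths in $P^*$. We call a frame at $x$
\begin{itemize}
\item \emph{$v$-good} if a horizontal arc around $x$ is the base of a comb whose teeth go up and are ordered from left to right;
\item \emph{$h$-good} if a vertical arc around $x$ is the base of a comb whose teeth go left and are ordered from top to bottom.
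\end{itemize}
The symmetry which exchanges the foliations, up with left, and right with down, exchanges these two notions. By (T3), being $v$-good is preserved by vertical transport, and being $h$-good by horizontal transport.

\begin{clai}
A frame is $v$-good if and only if it is $h$-good.
\end{clai}
\begin{proof}
Take a $v$-good frame at $x$. The base of the corresponding comb meets, near $x$, the vertical leaf of a periodic point $y$. By Lemma~\ref{l.key} and Proposition~\ref{p.continuous}, the profile of $C_y$ is a homeomorphism $\RR\to(0,T)$.

For $0<t<T$, consider the segment $(f^{-1}(t),\infty)\times\{t\}$ together with its limit on $\cF^+(y')$. By Lemma~\ref{l.fit} it is a ray going left. A vertical leaf which meets one of these rays meets all the lower ones. So they form a horizontal comb ordered from top to bottom. Its base is $g_y$-invariant, hence is all of $\cF^+(y')$.

In this comb, the first vertical leaf which misses the tooth at $y'$ is $\cF^+(y)$. So the successor of $y'$ is $y$. By the horizontal version of Lemma~\ref{l.key}(1), $y$ is non-singular and the frame given by $C_y$ at $y$ is $h$-good. By the horizontal version of Lemma~\ref{l.spread}, this frame stays $h$-good along the whole leaf $\cF^+(y)$. Transporting it horizontally back to $x$, we find that the initial frame is $h$-good. The converse follows by symmetry.
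\end{proof}

Call such frames \emph{good}. They are preserved by both transports, so every point of $P^*$ carries one.

\emph{There is no singular point.} Suppose that $c$ is singular, and take a good frame on a vertical separatrix of $c$. Its upward direction points away from $c$. Move the frame slightly to the right, then down to the adjacent horizontal separatrix. There its leftward direction points towards $c$, so it is not $h$-good, a contradiction. Since $P$ is simply connected, we can now fix a continuous field of good frames.

\emph{The leaf spaces are Hausdorff.} Let vertical leaves $l_n$ contain points $x_n\to x$ and $x_n'\to x'$. We may assume that $x_n\in\cF^-(x)$ and $x'_n\in\cF^-(x')$. After extracting a subsequence and possibly exchanging $x$ and $x'$, we may also assume that $x_n'$ is not below $x_n$. In a comb based at $x=(0,0)$ we then have $x'_n=(s_n,t)$, with $s_n\to0$ and $t<f(s_n)$. By continuity $t\le f(0)$, and Lemma~\ref{l.fit} excludes equality. So $x'=(0,t)$ lies on the leaf of $x$. The horizontal case is symmetric.

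Both leaf spaces are therefore lines, and their product identifies $P$ with an open set
$$\{(s,t)\in\RR^2:\ f_-(s)<t<f_+(s)\}$$
whose horizontal slices are non-empty intervals. Locally $f_+$ is a profile, so it is finite, continuous and strictly increasing. The horizontal combs show that the slice at height $t$ has a finite left extremity $s$, and that the slightly lower slices contain $s$. Hence $f_+(s)=t$, and $f_+$ is a homeomorphism of $\RR$.

In particular, if $(s',t)\in P$, $s<s'$ and $t<f_+(s)$, then $(s,t)\in P$. So the downward rays from any horizontal arc form a comb, ordered from right to left. Thus $f_-$ is also finite, continuous and strictly increasing. It is unbounded below since $f_-<f_+$. It is unbounded above since otherwise there would be a flat horizontal comb.

Finally, $f_-^{-1}\circ f_+$ is a homeomorphism of $\RR$ which moves every point to the right, so it is conjugate to $s\mapsto s+1$. After reparametrizing the leaf spaces we have $f_-(s)=s$ and $f_+(s)=s+1$. Hence $P$ is skew. \qed

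\section{Generic leaves are sharp}\label{s.sharp}

In this section $P$ is neither trivial nor skew, so it contains no comb.

\subsection{Proof of Theorem~\ref{t.sharp}}
By symmetry it suffices to consider the vertical leaves through an open horizontal segment $\tau\subset P^*$, and their ends on one side of $\tau$. Let $r_s$ be the vertical half-leaf leaving $\tau(s)$ on that side, stopped at a singular point if it reaches one. Let $S$ be the co-countable set of parameters of non-singular leaves, and let $e(s)$ be the endpoint of $r_s$ for $s\in S$. The map $e$ is monotone, so it is continuous outside a countable set.

Fix a countable dense set $D\subset S$. For $d\in D$, put
$$Z_d=\{s\in S\setminus\{d\}:\ \text{every horizontal leaf meeting $r_s$ meets $r_d$}\}.$$

\begin{clai}
$Z_d$ is nowhere dense.
\end{clai}
\begin{proof}
Suppose that $Z_d$ is dense in an open interval $J$, which we may take to lie to the left of $d$. Let $s_1\in J$ and $z\in r_{s_1}\setminus\tau$. By (T3) there is $s\in Z_d$, slightly smaller than $s_1$, such that $r_s$ meets $\cF^-(z)$. Take a horizontal leaf $k$ which crosses $r_s$ higher up. It meets $r_d$, so $\tau,r_s,k,r_d$ bound a rectangle. By (T1), $z$ is an interior point of this rectangle. Hence $z$ is non-singular, and $\cF^-(z)$ meets $r_{s_2}$ for all $s_2\in(s_1,d)$. So $(r_s)_{s\in J}$ is a comb, a contradiction.
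\end{proof}

The continuity points of $e$ outside $\bigcup_dZ_d$ form a residual set. Let $s$ be one of them, and let $U$ be a neighborhood of $e(s)$. Choose $d<s<d'$ in $D$ such that the closed arc from $e(d)$ to $e(d')$ through $e(s)$ lies in $U$.

Some horizontal leaf meets $r_s$ and misses $r_d$, and by (T2) all the higher ones miss $r_d$ too. The same holds for $r_{d'}$. So a non-singular horizontal leaf which crosses $r_s$ high enough stays in the half-plane bounded by $r_d\cup\tau([d,d'])\cup r_{d'}$. It cuts off an arc which contains $e(s)$ and lies in $U$. \qed

\subsection{Sharp leaves separate points}

\begin{lemm}\label{l.separate}
\begin{enumerate}
\item Every non-empty open arc of $\partial P$ contains endpoints of uncountably many sharp leaves.
\item Any two distinct points $x,y\in\bP$ are separated by the closures of uncountably many sharp leaves.
\end{enumerate}
\end{lemm}
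\begin{proof}
(1) Countably many transverse segments meet all the leaves, and each associated map $e$ has countably many discontinuities. The arc contains the endpoints of uncountably many ends, so it contains $e(s)$ for a continuity point $s$ of one of these maps. We apply Theorem~\ref{t.sharp} near $s$.

(2) Assume first that $x,y\in\partial P$, and that only countably many sharp leaves separate them. Discard these leaves, and also those ending at $x$ or $y$. Each remaining sharp leaf has both endpoints in one component of $\partial P\setminus\{x,y\}$, and two leaves which cross give the same component. In a rectangle, the remaining vertical and horizontal leaves are dense and cross each other. As $P^*$ is connected, all the remaining leaves give the same component. This contradicts (1).

Assume now that $x\in P$. Take a polygonal neighborhood $N\not\ni y$ of $x$, made of one small rectangle in each quadrant. We choose it so that its sides lie on non-singular leaves $m_i$, indexed cyclically. Let $\Delta_i$ be the closed half-plane bounded by $m_i$ which does not contain $x$. The part of $m_i$ outside $N$ lies in the interior of $\Delta_{i-1}\cup\Delta_{i+1}$. Hence $N\cup\bigcup_i\Delta_i$ is open and closed, so it equals $P$. Thus $y$ lies in the closure of some $\Delta_i$ in $\bP$. By Lemma~\ref{l.ends}, every sharp leaf which crosses $N$ between $x$ and $m_i$ separates $x$ from $y$.
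\end{proof}

\section{Minimality of the action on the circle at infinity}\label{s.minimal}

\subsection{The dynamics near a sharp leaf}

\begin{lemm}\label{l.push}
Let $l$ be a sharp leaf, and let $U,V$ be disjoint open arcs around its two endpoints. After possibly exchanging $U$ and $V$, there are $g\in G$ and a closed arc $A\subset U$, not reduced to a point, such that
\begin{itemize}
\item $g(A)=A$;
\item for every compact set $K\subset\partial P\setminus A$, we have $g^n(K)\subset V$ for all large $n$.
\end{itemize}
\end{lemm}
\begin{proof}
Say that $l$ is vertical. Take non-singular horizontal leaves $k,k'$ which cross $l$ and cut off arcs contained in $U$ and $V$ respectively. Let $B\subset P^*$ be a thin rectangle along the segment of $l$ from $k$ to $k'$.

\emph{There is a periodic point $y\notin B$ whose vertical leaf crosses $B$.} Take two periodic vertical leaves crossing $B$, with periodic points $y_1,y_2$. If one of these points is outside $B$, we are done. Otherwise, by Lemma~\ref{l.unique}, they are at different heights in $B$. Put $y=g_{y_1}^{-n}(y_2)$. The leaf $\cF^+(y)$ meets $\cF^-(y_1)$ between $y_1$ and $\cF^+(y_2)$, so it crosses $B$. For large $n$ the leaf $\cF^-(y)$ meets $\cF^+(y_1)$ outside $B$, so $y\notin B$.

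One vertical ray $\rho$ issued from $y$ therefore crosses both $k$ and $k'$. Exchanging $U$ and $V$ if necessary, we assume that it meets $k$ first. Let $g=g_y^{-1}$, which expands $\rho$. Let $A_0\subset U$ be the closed arc cut off by $k$ on the side of $y$.

The arcs $g^n(A_0)$, $n\in\ZZ$, increase with $n$. For large $n$ the leaf $g^n(k)$ crosses $\rho$ beyond $k'$, so $g^n(A_0)\supset\partial P\setminus V$. The intersection $A=\bigcap_ng^n(A_0)$ is an invariant closed arc. It is not a point, since it contains the endpoints of $\cF^-(y)$. A compact set $K$ disjoint from $A$ is disjoint from some $g^{-m}(A_0)$. So $g^n(K)$ is disjoint from $g^{n-m}(A_0)$, and it lies in $V$ for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.minimal}}
The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are clear. The trivial plane is compactified as a square, and the skew plane as the closed strip with two points added. The points of $\partial P$ which are not endpoints of leaves form an invariant set with $4$ and $2$ elements respectively. Hence $(2)\Rightarrow(1)$.

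Assume (1). The inclusions $\gamma(\partial P\setminus U)\subset V$ and $\gamma^{-1}(\partial P\setminus V)\subset U$ are equivalent. So Lemma~\ref{l.push} gives, whether or not $U$ and $V$ were exchanged:
\begin{itemize}
\item[$(*)$] if $p,q$ are the endpoints of a sharp leaf and $U,V$ are neighborhoods of $p,q$, then $\gamma(\partial P\setminus U)\subset V$ for some $\gamma\in G$.
\end{itemize}

Let $\xi\in\partial P$ and let $V$ be a non-empty open arc. By Lemma~\ref{l.separate}(1), some sharp leaf has an endpoint $q\in V$ and another endpoint $p\neq\xi$. By $(*)$, the orbit of $\xi$ meets $V$. So the action is minimal.

Now let $U,V$ be any non-empty open sets, and fix a sharp leaf with endpoints $p,q$. Choose $\gamma_1,\gamma_2$ with $\gamma_1(p)\in U$ and $\gamma_2(q)\in V$. Let $\gamma$ be given by $(*)$ for $\gamma_1^{-1}(U)$ and $\gamma_2^{-1}(V)$. Then $\gamma_2\gamma\gamma_1^{-1}$ maps $\partial P\setminus U$ into $V$. This proves (4).

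For each foliation, some proper closed arc contains the endpoints of uncountably many of its ends. Under (4), every non-empty open arc therefore does. In the skew plane this is true by inspection. So, when $P$ is not trivial, $\bP$ has the three properties which characterize the compactification associated to $\cF^+$, and likewise for $\cF^-$. \qed

\section{The action at infinity determines the action: proof of Theorem~\ref{t.rigid}}\label{s.rigid}

By Theorem~\ref{t.minimal}, $P'$ is neither trivial nor skew, so Sections~\ref{s.sharp} and~\ref{s.minimal} apply to both planes. We identify $\partial P$ and $\partial P'$ by the given homeomorphism. As in \cite{BBM2}, the plan is to match dense families of leaves by their endpoints. Our families are the sharp leaves.

\subsection{Matching the sharp leaves}
Let $\cL^\pm$ be the closure, in the space of pairs of distinct points of the circle, of the set of pairs of endpoints of sharp leaves of $\cF'^{\pm}$. Two pairs in $\cL^+$, or two pairs in $\cL^-$, are never linked. By Lemma~\ref{l.separate}(2), every pair is linked with the endpoints of a sharp leaf of $P'$. Hence $\cL^+\cap\cL^-=\emptyset$.

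\begin{lemm}\label{l.limit}
The pair of endpoints of every sharp leaf of $P$ belongs to $\cL^+\cup\cL^-$.
\end{lemm}
\begin{proof}
Let $U,V$ be small arcs around the two endpoints, and take $g$ and $A$ from Lemma~\ref{l.push}. Some sharp leaf $c$ of $P'$ separates the two extremities of $A$. It has one endpoint in $A$ and the other outside $A$. For large $n$, the sharp leaf $g^n(c)$ has one endpoint in $A\subset U$ and the other in $V$.
\end{proof}

Each sharp leaf of $P$ thus has a sign, and sharp leaves which cross have opposite signs. So in any rectangle all the sharp vertical leaves have the same sign. Since $P^*$ is connected, after possibly exchanging the names of $\cF'^+$ and $\cF'^-$, the sharp leaves of $\cF^\pm$ have their pairs of endpoints in $\cL^\pm$.

\begin{lemm}\label{l.match}
For every sharp leaf $l$ of $\cF^\pm$, exactly one leaf $l'$ of $P'$ has the same endpoints. It is a sharp leaf of $\cF'^\pm$.
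\end{lemm}
\begin{proof}
Say that $l$ is vertical, with endpoints $p,q$. It is approached on both sides by sharp leaves. Their endpoints differ from $p,q$ by Lemma~\ref{l.ends}. They converge to $p,q$, because leaves close to $l$ meet any two given horizontal leaves crossing $l$, and $l$ is sharp.

By Lemma~\ref{l.limit}, there are then sharp leaves $m_n,\tilde m_n$ of $\cF'^+$ whose pairs of endpoints converge to $\{p,q\}$. The endpoints of $m_n$ lie in one component of the complement of $\{p,q\}$, and those of $\tilde m_n$ in the other. Take a sharp leaf $c$ of $P'$ separating $p$ from $q$. It crosses $m_n$ and $\tilde m_n$ for large $n$. Along a subsequence, the compact segments of $c$ between $m_n$ and $\tilde m_n$ are nested.

Let $l'$ be the vertical leaf through a common point of these segments. It lies between $m_n$ and $\tilde m_n$ for all these $n$, so its endpoints belong to $\{p,q\}$. By Lemma~\ref{l.ends}, it is non-singular and its endpoints are $p$ and $q$. Any leaf with these endpoints crosses $c$, so it equals $l'$ by the same lemma.

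In the definition of sharpness of $l$, the crossing leaves may be chosen sharp, by Theorem~\ref{t.sharp}. The corresponding leaves of $P'$ cross $l'$ and cut off the same arcs. So $l'$ is sharp.
\end{proof}

Exchanging the roles of $P$ and $P'$, we see that $l\mapsto l'$ is an equivariant bijection between the sharp leaves. It preserves crossings.

\subsection{Extension to the discs}
One could now conclude with \cite[Corollary E]{BBM1}. Here is a direct argument.

Let $X\subset P$ and $X'\subset P'$ be the dense sets of points whose two leaves are sharp. The formula $\Phi(l\cap k)=l'\cap k'$ defines an equivariant bijection $X\to X'$. For a sharp leaf $m$, we match the sides of $m$ and of $m'$ by their arcs at infinity. If $x\in X\setminus m$, then $x$ and $\Phi(x)$ lie on matching sides. Indeed, the side of $x$ can be read from the endpoints of its leaf in the foliation containing $m$.

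Let $\Gamma$ be the closure of the graph of $\Phi$ in $\bP\times\overline{P'}$. It projects onto both factors. Suppose that $\Gamma$ contains $(x,x_1)$ and $(x,x_2)$ with $x_1\neq x_2$. Only countably many leaves have $x$ in their closure. So Lemma~\ref{l.separate}(2) gives a sharp leaf $m'$ which separates $x_1$ from $x_2$ and such that $x\notin\overline m$. The points of $X$ near $x$ all lie on one side of $m$. Their images cannot approach both $x_1$ and $x_2$, a contradiction.

By symmetry, $\Gamma$ is the graph of an equivariant homeomorphism $\Phi\colon\bP\to\overline{P'}$. For $\xi$ on the circle, no sharp leaf $m'$ separates $\xi$ from $\Phi(\xi)$, again because sides are matched. So $\Phi(\xi)=\xi$, and $\Phi$ extends the given map.

The set $X$ is dense in each sharp leaf $l$, so $\Phi(l)=l'$. Since sharp leaves are dense, $\Phi$ maps $\cF^\pm$ to $\cF'^\pm$ near each point $x$ such that $x$ and $\Phi(x)$ are both non-singular. The remaining points form a discrete set, so by continuity $\Phi$ maps all leaves to leaves.

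Finally, any extension which respects the pairs of foliations sends $l$ to $l'$, by Lemma~\ref{l.match}. So it agrees with $\Phi$ on $X$, hence everywhere. \qed

\begin{rema}
The proof describes the foliations directly in terms of the circle action. A pair $\{p,q\}$ is a limit of pairs of endpoints of sharp leaves if and only if the conclusion of Lemma~\ref{l.push} holds for all disjoint open arcs $U\ni p$ and $V\ni q$.
\end{rema}

\section{Examples: the three hypotheses are needed}\label{s.examples}

Suppose that a bifoliated plane contains a flat vertical comb. The open arc between the endpoints of two teeth contains no endpoint of a horizontal leaf. So no group preserving each foliation acts minimally at infinity. We give such planes, neither trivial nor skew, with actions which satisfy any two of (H1), (H2), (H3). They have no singular point.

\begin{exem}
The half-plane $\{s<t\}$ contains a flat vertical comb, is neither trivial nor skew, and has Hausdorff leaf spaces. The action of the trivial group satisfies (H1) and (H3). The diagonal action of the group of increasing affine maps of $\RR$ satisfies (H2) and (H3).
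\end{exem}

The next example is glued along totally ideal quadrilaterals. The link between such quadrilaterals and free products comes from \cite{BBM2}.

\begin{exem}
There is an action satisfying (H1) and (H2), on a plane which is neither trivial nor skew, which is not minimal at infinity.
\end{exem}
\begin{proof}
Start from the affine action of $G_1=\ZZ^2\rtimes\ZZ$ on the trivial plane given by the suspension of a hyperbolic toral automorphism with positive eigenvalues. In the second factor, blow up a free orbit into intervals, as in Denjoy's construction. We get an action on a trivial plane $P_1$ with a family of open horizontal strips, which have disjoint closures and are permuted simply transitively. It satisfies (H1), and all its periodic points lie outside the strips. Its periodic vertical leaves are dense in $P_1$, and its periodic horizontal leaves are dense in the complement of the strips.

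Let $G_2$ acting on $P_2$ be a copy of this action with the foliations exchanged. Identify one strip $\RR\times J_1\subset P_1$ with one strip $J_2\times\RR\subset P_2$ by a product homeomorphism. Extend this gluing equivariantly under $G=G_1*G_2$. The resulting space $P$ has a copy of $P_1$ or $P_2$ for each vertex of the Bass--Serre tree, and a strip for each edge.

To see that $P$ is a plane, add the copies one at a time. Each step glues two planes along an open strip. A sequence in the strip which converges to a boundary point in one plane leaves every compact set of the other. So the result is a Hausdorff surface, and it is simply connected by van Kampen's theorem. Thus $P$ is an increasing union of planes, hence a plane, and it inherits two transverse foliations.

Each vertical leaf of $P$ is either a vertical line in a unique copy of $P_1$, or a vertical line outside the strips in a unique copy of $P_2$. The description of the horizontal leaves is symmetric. So an element $g\neq1$ which preserves a leaf preserves the corresponding copy. Its fixed point there lies outside the strips, so both leaves of that point are contained in the copy. This gives (H1).

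Periodic vertical leaves are dense in the copies of $P_1$, hence in all the strips. They are also dense outside the strips in the copies of $P_2$. By symmetry this gives (H2).

Finally, the upward rays from a horizontal arc in a copy of $P_1$ form a flat comb of $P$. So $P$ is not skew, and the action at infinity is not minimal. A horizontal leaf of $P_1$ outside the strips meets no vertical leaf of $P_2$ outside the strips, so $P$ is not trivial.
\end{proof}

\end{document}
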